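# Necessary and sufficient conditions for Van den Bergh duality of Lie–Rinehart enveloping algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambre and Le Meur proved that the enveloping algebra $U$ of a Lie–Rinehart algebra $(S,L)$ has Van den Bergh duality if $S$ is flat and has duality, and $L$ is finitely generated projective of constant rank. For Lie–Rinehart algebras of finite type over a Noetherian ring, with $U$ flat, we determine exactly when $U$ has duality. Projectivity of $L$ is always necessary. Smoothness of $S$ is necessary in characteristic zero. In positive and mixed characteristic it is replaced by a strictly weaker condition. We also prove that an affine domain $S$ has finite projective dimension over $U$ if and only if $L$ is projective.

## 1. Introduction

Let $R$ be a commutative ring, $(S,L)$ a Lie–Rinehart algebra over $R$ with $S\ne0$, and $U$ its enveloping algebra. An $R$-algebra $A$ is *homologically smooth* if it is a perfect module over $A^e=A\otimes_RA^{\rm op}$. It has *Van den Bergh duality in dimension $N$* if, moreover, $\operatorname{Ext}^i_{A^e}(A,A^e)$ vanishes for $i\neq N$ and is an invertible bimodule for $i=N$.

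### Previous results

Chemla [Ch] established duality for Lie algebroids on smooth affine complex varieties. The most general result for Lie–Rinehart algebras known to me is the following.

**Theorem** (Lambre–Le Meur [LL, Theorem 1]). *If $S$ is $R$-flat and has Van den Bergh duality in dimension $n$, and $L$ is finitely generated projective of constant rank $d$, then $U$ has Van den Bergh duality in dimension $n+d$.*

They also compute the inverse dualising bimodule. Related sufficient conditions, for duality or for homological smoothness, are known for smash products and Hopf–Galois extensions [Fa, LM, LC]. Goodearl [Go] observed that a differential operator ring can have finite global dimension when its coefficient ring does not.

### New results

Call $(S,L)$ *of finite type* if $S$ is a finitely generated $R$-algebra and $L$ is a finitely generated $S$-module. A *geometric fibre* is a nonzero base change $(S_k,L_k)$ along a homomorphism from $R$ to an algebraically closed field $k$.

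An ideal $I\subseteq S$ is *stable* if $L(I)\subseteq I$. Let $\mathfrak m^\sharp$ denote the largest stable ideal contained in a maximal ideal $\mathfrak m$. Over a field, call $(S,L)$ *transversally regular* if $\mathfrak m^\sharp S_{\mathfrak m}$ is generated by a regular sequence (possibly empty) for every $\mathfrak m$.

**Theorem A.** *Let $R$ be Noetherian, $(S,L)$ of finite type, and $U$ flat over $R$. Then $U$ has Van den Bergh duality in dimension $N$ if and only if:*

* *(a) $L$ is a projective $S$-module;*
* *(b) every geometric fibre is transversally regular;*
* *(c) $\dim (S_k)_{\mathfrak m}+\dim_k L_k/\mathfrak mL_k=N$ for every geometric fibre and every maximal ideal $\mathfrak m\subset S_k$.*

*Given (a), condition (b) is equivalent to homological smoothness of $U$. If $\mathbb Q\subseteq R$, condition (b) is equivalent to smoothness of $S$ over $R$.*

Flatness of $U$ is automatic if $R$ is a field, or if $S$ is flat and $L$ is projective. Section 8 gives singular and non-reduced examples satisfying (a)–(c), to which [LL] does not apply.

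The main difficulty is the necessity of (a), because Rinehart's Poincaré–Birkhoff–Witt (PBW) theorem and his resolution of $S$ both assume projectivity. Our argument also gives a converse to the existence of that resolution.

**Theorem B.** *Let $(S,L)$ be of finite type over a field, with $S$ a domain. Then $\operatorname{pd}_US<\infty$ if and only if $L$ is projective.*

Finally, we extend the formula of [LL] to singular $S$. For a left $U$-module $M$, let $F(M)=U\otimes_SM$, with its natural left action and the right action
$$(u\otimes m)s=us\otimes m,\qquad (u\otimes m)\alpha=u\alpha\otimes m-u\otimes\alpha m\qquad(s\in S,\ \alpha\in L).$$
Put $E^j=\operatorname{Ext}^j_{S^e}(S,S^e)$.

**Theorem C.** *Let $R$ be any commutative ring. Assume that $S$ has a possibly infinite resolution by finitely generated projective $S^e$-modules, and that $L$ is finitely generated projective of rank $d$. Then for all $j$ there is a bimodule isomorphism*
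$$\operatorname{Ext}^{j+d}_{U^e}(U,U^e)\cong F(\Lambda^d_SL^\vee\otimes_SE^j),$$
*where $L$ acts on both tensor factors by Lie derivatives. If $S$ is homologically smooth, so is $U$. If $S$ has duality in dimension $n$, then $U$ has duality in dimension $n+d$.*

This contains the Lambre–Le Meur theorem, without its flatness hypothesis. It also identifies the bimodule in Theorem A: when $L$ has rank $d$, it is $F(\Lambda^d_SL^\vee\otimes_S\omega_{S/R}^{-1})$, where $\omega_{S/R}$ is the relative dualising module.

## 2. Preliminaries

### Enveloping algebras

The ring $S$ is a left $U$-module, and $u\mapsto u\cdot1$ is a left $S$-linear retraction of $S\to U$. The order filtration gives a surjection $\operatorname{Sym}_SL\to\operatorname{gr}U$. Hence $U$ and $U^e$ are Noetherian in finite type over a Noetherian ring.

By its universal property, $U$ commutes with base change in $R$ and with inverting elements of $S$ killed by $L$. Such elements, which include all idempotents of $S$, are central in $U$. For a stable ideal $I$ we have $IU=UI$ and $U/IU=U(S/I,L/IL)$.

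Suppose $L$ is projective. Rinehart [Ri] proved that $\operatorname{Sym}_SL\cong\operatorname{gr}U$ and that $U\otimes_S\Lambda_S^\bullet L$ is a projective resolution of $S$. In particular, $U$ and $U/S$ are projective over $S$ on both sides. If $L$ is also finitely generated of rank $d$, then $C=\Lambda^d_SL^\vee$ is a right $U$-module on which $\alpha$ acts by minus the Lie derivative. By [Hu, Theorem 2.10], naturally in $M$,
$$\operatorname{Ext}^i_U(S,M)\cong\operatorname{Tor}^U_{d-i}(C,M).\tag{1}$$

For an algebra $A$ over a field $k$ we use the standard identity
$$\operatorname{Ext}^i_A(M,M')\cong\operatorname{Ext}^i_{A^e}(A,\operatorname{Hom}_k(M,M')).\tag{2}$$
It gives $\operatorname{gl.dim}A\le\operatorname{pd}_{A^e}A$.

### Other cited results

**(FV)** (Ferrand–Vasconcelos; [BH, Theorem 2.2.8].) A proper ideal $I$ of a Noetherian local ring $A$ is generated by a regular sequence if $\operatorname{pd}_AA/I<\infty$ and $I/I^2$ is free over $A/I$.

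**(Se)** (Serre; [BH, Theorem 4.7.6].) Let $M$ be a finite module over a Noetherian local ring. Let $f=(f_1,\dots,f_n)$ lie in the maximal ideal, with $M/fM$ of finite length. Then the Koszul Euler characteristic $\sum_j(-1)^j\operatorname{length}H_j(f;M)$ is nonzero exactly when $\dim M=n$.

**(Qu)** (Quillen [Qu, §6, Theorem 7].) Let $\Lambda$ have an exhaustive ring filtration $B=\Lambda_0\subseteq\Lambda_1\subseteq\cdots$. Suppose that $B$ is commutative Noetherian and that $\operatorname{gr}\Lambda$ is a polynomial ring over $B$ in finitely many variables. Then $-\otimes_B\Lambda$ induces an isomorphism $G_0(B)\cong G_0(\Lambda)$ of Grothendieck groups of finitely generated right modules.

**(Gor)** Let $S$ be flat of finite type over a Noetherian ring $R$, with Gorenstein fibres and connected spectrum. Then the fibres have a common pure dimension $n$, and the relative dualising complex is $\omega_{S/R}[n]$ with $\omega_{S/R}$ invertible [Co, §3.5]. By [AILN, Theorem 1], $\operatorname{RHom}_{S^e}(S,S^e)$ is the derived $S$-dual of that complex. Thus $E^n\cong\omega_{S/R}^{-1}$, and $E^j=0$ for $j\ne n$.

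### Base change

Say that $U$ satisfies $(W_N)$ if it is homologically smooth, $\operatorname{Ext}^i_{U^e}(U,U^e)=0$ for $i\neq N$, and $\Theta=\operatorname{Ext}^N_{U^e}(U,U^e)$ is finitely generated projective on each side. Duality in dimension $N$ implies $(W_N)$, which implies $\operatorname{pd}_{U^e}U\le N$.

If $U$ is $R$-flat, both homological smoothness and $(W_N)$ survive arbitrary base change. Indeed, a finite projective bimodule resolution of $U$ consists of $R$-flat modules, so it stays exact. Under $(W_N)$, its dual is a bounded complex of $R$-flat modules whose only cohomology, $\Theta$, is $R$-flat.

**Lemma 2.1.** *Let $R$ be Noetherian, $\Lambda$ a flat $R$-algebra, and $K$ an $R$-flat left $\Lambda$-module. If $K_k$ is flat over $\Lambda_k$ for every algebraically closed field $k$ over $R$, then $K$ is flat over $\Lambda$.*

*Proof.* Call a right module $M$ *good* if $\operatorname{Tor}^\Lambda_{>0}(M,K)=0$. By base change and faithfully flat descent, all modules over $\Lambda\otimes_R\kappa(\mathfrak p)$ are good, for each prime $\mathfrak p$.

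Suppose some module is not good. Choose an ideal $\mathfrak a\subset R$ maximal among those killing such a module $M$. Then $\mathfrak a$ is prime: if $ab\in\mathfrak a$ and $a,b\notin\mathfrak a$, both $Ma$ and $M/Ma$ would be good. The kernel and cokernel of $M\to M\otimes_R\kappa(\mathfrak a)$ are directed unions of modules killed by larger ideals, so they are good. The target is good too. The long exact sequences show that $M$ is good, a contradiction. ∎

## 3. Proof of Theorem C

For a $U$-bimodule $M$, let $G(M)=\{m: sm=ms\text{ for all }s\in S\}$. This is a left $U$-module with $\alpha\cdot m=[\alpha,m]$, and $G$ is right adjoint to $F$ [LL, §§3.2–3.4]. The functor $F$ is exact, $F(S)=U$, and $U^e$ is projective over $S^e$ on both sides. Hence $G$ preserves injectives, $R^jG=\operatorname{Ext}^j_{S^e}(S,-)$, and there is a natural spectral sequence (compare [KL])
$$\operatorname{Ext}^i_U\bigl(S,\operatorname{Ext}^j_{S^e}(S,M)\bigr)\Rightarrow\operatorname{Ext}^{i+j}_{U^e}(U,M).\tag{3}$$

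We first describe the action of $\alpha\in L$ on $R^jG$. Let $P\to S$ be a resolution by finitely generated projective $S^e$-modules, and let $\alpha^e$ be the derivation of $S^e$ induced by $\alpha$. Lift $\alpha$ to a chain map $\tilde\alpha$ of $P$ satisfying the Leibniz rule relative to $\alpha^e$ [LL, Lemma 4.2.1]. The operator
$$\psi\mapsto[\alpha,\psi(-)]-\psi\tilde\alpha$$
on $\operatorname{Hom}_{S^e}(P,M)$ is a chain map, natural in $M$. In degree zero it induces the action of $\alpha$ on $G$. By universality of derived functors, it induces that action on every $R^jG$. The Lie derivative $\mathcal L_\alpha$ on $E^j$ is, by definition, induced by $\psi\mapsto\alpha^e\psi-\psi\tilde\alpha$.

Fix $j$ and put $E=E^j$, a symmetric $S$-bimodule. Since the terms of $P$ are finitely generated and $U^e$ is flat over $S^e$,
$$H:=R^jG(U^e)=E\otimes_{S^e}U^e=U\otimes_SE\otimes_SU.$$
Here we write $e\otimes(u\otimes v)$ as $v\otimes e\otimes u$. In the left $U$-action used in (3), $S$ acts on the middle factor, and the description above gives
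$$\alpha\cdot(v\otimes e\otimes u)=v\otimes e\otimes\alpha u-v\alpha\otimes e\otimes u+v\otimes\mathcal L_\alpha e\otimes u.\tag{4}$$
The remaining bimodule structure is left multiplication on $v$ and right multiplication on $u$.

Let $H_0=U\otimes_SE$, with $S$ acting through $E$. Consider the $U$-linear map
$$U\otimes_SH_0\to H=H_0\otimes_SU,\qquad u\otimes h\mapsto u\cdot(h\otimes1).$$
Filter both sides by the order in the displayed factor $U$. By PBW and (4), the associated graded map is the flip $\operatorname{Sym}L\otimes_SH_0\to H_0\otimes_S\operatorname{Sym}L$. So the map is an isomorphism.

Now (1) gives $\operatorname{Ext}^i_U(S,H)\cong\operatorname{Tor}^S_{d-i}(C,H_0)$. This vanishes for $i\ne d$, because $C$ is $S$-projective. Thus (3) collapses, and
$$\operatorname{Ext}^{j+d}_{U^e}(U,U^e)\cong C\otimes_UH\cong U\otimes_S(C\otimes_SE),$$
where $\varphi\otimes(v\otimes e\otimes1)$ corresponds to $v\otimes(\varphi\otimes e)$. The left action of $U$ and the right action of $S$ are the evident ones. Equation (4) with $u=1$ gives
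$$\bigl(v\otimes(\varphi\otimes e)\bigr)\alpha=v\alpha\otimes(\varphi\otimes e)-v\otimes(-\varphi\alpha\otimes e+\varphi\otimes\mathcal L_\alpha e).$$
Taking $v=1$ shows that $1\otimes(C\otimes_SE)\cong C\otimes_SE$ is a $U$-submodule of $G(C\otimes_UH)$, with $L$ acting by Lie derivatives. The bimodule is therefore $F(C\otimes_SE)$.

Both $F(U)$ and $U^e\otimes_{S^e}S$ represent $G$, so they are isomorphic. If $S$ is homologically smooth, $F(U)$ is therefore perfect. Applying $F$ to Rinehart's resolution shows that $U$ is perfect. Finally, $F(M)$ is an invertible bimodule whenever the $U$-module $M$ is invertible over $S$ [LL, Proposition 3.6.1]. This proves the last assertion. ∎

## 4. Stable ideals and central elements

Say that a derivation $\partial$ of a commutative ring $B$ *lifts* to a module $M$ if there is an additive map $\nabla:M\to M$ with $\nabla(bm)=\partial(b)m+b\nabla m$. The next lemma is standard in differential algebra.

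**Lemma 4.1.** *Let $m_1,\dots,m_r$ generate $M$, and let $\mathfrak a$ be the ideal generated by the coefficients of all relations among them. Then $\mathfrak a$ is preserved by every derivation that lifts to $M$.*

*Proof.* Write $\nabla m_i=\sum_jc_{ij}m_j$. A relation $\sum_i b_im_i=0$ gives the relation $\sum_j(\partial b_j+\sum_ib_ic_{ij})m_j=0$. Hence $\partial b_j\in\mathfrak a$. ∎

**Lemma 4.2.** *Let $(S,L)$ be of finite type over a field $k$. Let $\mathfrak m$ be maximal, $I=\mathfrak m^\sharp$, and $B=S_{\mathfrak m}/IS_{\mathfrak m}$.*

1. *Every finite $B$-module to which the derivations from $L$ lift is free. In particular $B\otimes_SL$ is free.*
2. *$IS_{\mathfrak m}$ is generated by a regular sequence if and only if $\operatorname{pd}_{S_{\mathfrak m}}B<\infty$.*
3. *In characteristic zero, the conditions in part 2 hold if and only if $S_{\mathfrak m}$ is regular.*
4. *In characteristic $p>0$, $B=S/I$ is finite-dimensional, and the conditions in part 2 imply that $S_{\mathfrak m}$ is Gorenstein.*

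*Proof.* (1) By maximality of $I$, the local ring $B$ has no nonzero proper stable ideal. Apply Lemma 4.1 to a minimal generating set. For $B\otimes_SL$, use the lifts $[\alpha,-]$.

(2) The derivations lift to $(I/I^2)_{\mathfrak m}$, which is therefore free. Use (FV) for one implication and the Koszul resolution for the other.

(3) The derivations lift to $\Omega_{B/k}$ as Lie derivatives, so this module is free. In characteristic zero, this implies that $B$ is regular [St, Tag 00TX]. A local ring whose quotient by a regular sequence is regular is itself regular. The converse follows from part 2.

(4) The $p$-th powers of elements of $\mathfrak m$ generate a stable ideal, so $I$ is $\mathfrak m$-primary. Each derivation $\partial$ from $L$ lifts to $\operatorname{Hom}_k(B,k)$ by $\varphi\mapsto-\varphi\partial$. This module is thus free, so $B$ is Gorenstein. The Gorenstein property lifts along regular sequences. ∎

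For the rest of this section, $k$ is algebraically closed of characteristic $p>0$ and $(S,L)$ is of finite type over $k$. The affine subalgebra $S_0=\{s^p:s\in S\}$ is central in $U$. The ring $S$ is finite over $S_0$, and $\operatorname{Spec}S\to\operatorname{Spec}S_0$ is a homeomorphism. The following construction is Jacobson's in the case of Lie algebras.

**Lemma 4.3.** *Let $\alpha_1,\dots,\alpha_d$ generate $L$. There are central elements of $U$ of the form*
$$z_i=\alpha_i^{p^{e_i}}+\sum_{0\le j<e_i}c_{ij}\alpha_i^{p^j},\qquad c_{ij}\in S_0.$$
*They act as zero on $S$, and $U$ is a finite module over the polynomial ring $Z=S_0[t_1,\dots,t_d]$ via $t_i\mapsto z_i$.*

*Proof.* The image $U_1$ of $S\oplus L$ in $U$ is a finite $S_0$-module. So the operators $(\operatorname{ad}\alpha_i)^{p^j}=\operatorname{ad}(\alpha_i^{p^j})$ lie in the Noetherian $S_0$-module $\operatorname{End}_{S_0}(U_1)$, and one of them is a linear combination of the preceding ones. This gives an element $z_i$ commuting with $U_1$, hence central. We have $z_i\cdot s=s(z_i\cdot1)=0$. By induction on order, the monomials $\alpha_1^{a_1}\cdots\alpha_d^{a_d}$ with $a_i<p^{e_i}$ generate $U$ over $S[z_1,\dots,z_d]$. ∎

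In particular, $U$ is finite over its centre, which is an affine algebra. Write $\dim U$ for the Krull dimension of the centre. It equals the dimension of the $Z$-module $U$.

## 5. The case of projective $L$

**Proposition 5.1.** *In the setting of Theorem A, assume (a). Then $U$ is homologically smooth if and only if (b) holds. It has duality in dimension $N$ if and only if (b) and (c) hold.*

*Proof.* The ring $S$ is $R$-flat, being a summand of $U$.

Suppose $U$ is homologically smooth. Each geometric fibre $U_k$ then has finite global dimension. Since $U_k$ is projective over $S_k$, the $U_k$-module $S_k/\mathfrak m^\sharp$ has finite projective dimension over $S_k$. Lemma 4.2 gives (b).

Conversely, assume (b). By Lemma 4.2, the fibres of $S$ are Gorenstein. The idempotents of $S$ split $U$ into a finite product, so first assume that $\operatorname{Spec}S$ is connected. Let $n$ be its relative dimension and $d$ the rank of $L$. By (Gor) and Theorem C, $\operatorname{Ext}^\bullet_{U^e}(U,U^e)$ is concentrated in degree $n+d$. In that degree it is the invertible bimodule $F(C\otimes_SE^n)$, with $E^n\cong\omega_{S/R}^{-1}$. The same holds on every geometric fibre.

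We claim that on every geometric fibre
$$\operatorname{pd}_{U_k^e}U_k\le n+d.\tag{5}$$
In characteristic zero, $S_k$ is smooth by Lemma 4.2. So $U_k$ is homologically smooth by Theorem C, and (5) follows from the concentration just proved.

In characteristic $p$, let $M$ be a simple $U_k$-module. By Lemma 4.3 it is finite-dimensional, and $p$-th powers of elements of $S_k$ act on it by scalars. Thus a power of some maximal ideal $\mathfrak m$ kills $M$. The submodule $\mathfrak m^\sharp M$ is proper, hence zero. By Lemma 4.2, $M$ is free over $S_k/\mathfrak m^\sharp$, so (b) gives $\operatorname{pd}_{S_k}M\le n$. Now (1), (2) and (3) give, for every $U_k$-module $M'$,
$$\operatorname{Ext}^i_{U_k^e}(U_k,\operatorname{Hom}_k(M,M'))=0\qquad(i>n+d).$$
Every simple $U_k^e$-module is finite-dimensional, so it has the form $\operatorname{Hom}_k(M,M')$ with $M,M'$ simple. Over a ring finite over a Noetherian centre, the projective dimension of a finite module is detected by Ext into simple modules. This proves (5).

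Let $K$ be an $(n+d)$-th syzygy of $U$ in a resolution by finite free $U^e$-modules. It is $R$-flat, and its geometric fibres are projective by (5). By Lemma 2.1, $K$ is flat over $U^e$. It is finitely presented, hence projective. So $U$ has duality in dimension $n+d$.

For general $S$, each factor of $U$ has duality in its own dimension $n+d$. Condition (c) says exactly that all these numbers equal $N$. ∎

## 6. Necessity of projectivity in characteristic $p$

Put $\mu(\mathfrak p)=\dim_{\kappa(\mathfrak p)}\kappa(\mathfrak p)\otimes_SL$. Then $\mu(\mathfrak p)\le\mu(\mathfrak q)$ whenever $\mathfrak p\subseteq\mathfrak q$.

In this section $k$ is algebraically closed of characteristic $p$, and $(S,L)$ is any Lie–Rinehart algebra of finite type over $k$. For every minimal prime $\mathfrak p$ there is $g\in S_0\setminus\mathfrak p$ with
$$\dim U[1/g]\le\dim S/\mathfrak p+\mu(\mathfrak p).\tag{6}$$
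Indeed, choose $g$ so that $\operatorname{Spec}S[1/g]$ is irreducible and $L[1/g]$ has $\mu(\mathfrak p)$ generators, and apply Lemma 4.3.

The next proposition is the key step. Its proof compares two additive functions on a cyclic Grothendieck group.

**Proposition 6.1.** *Assume $\operatorname{pd}_US<\infty$, and let $\mathfrak m\subset S$ be maximal. Then*
$$\dim U\ge\dim S_{\mathfrak m}+\mu(\mathfrak m),$$
*and $\mu(\mathfrak p)=\mu(\mathfrak m)$ for some minimal prime $\mathfrak p\subseteq\mathfrak m$.*

*Proof.* Put $n=\dim S_{\mathfrak m}$ and $d=\mu(\mathfrak m)$. Choose a system of parameters $f=(f_1,\dots,f_n)$ of $S_{\mathfrak m}$ lying in $S_0$. Inverting an element of $S_0\setminus\mathfrak m$ preserves the hypothesis and does not increase $\dim U$. So we may assume that $\sqrt{fS}=\mathfrak m$ and that $L$ has generators $\alpha_1,\dots,\alpha_d$.

Take $Z=S_0[t_1,\dots,t_d]$ as in Lemma 4.3, and let $\eta=(\mathfrak m\cap S_0)Z$. This is a prime of height $n$, with $Z/\eta=k[t_1,\dots,t_d]$.

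Let $\mathcal C$ be the abelian category of finitely generated right $U$-modules killed by a power of $\mathfrak m$.

*Step 1: $K_0(\mathcal C)$ is cyclic.* Put $I=\mathfrak m^\sharp$, $B=S/I$ and $\bar U=U/IU=U(B,L/IL)$. By Lemma 4.2, $B$ is Artinian local and $L/IL$ is free on the images of the $\alpha_i$. So PBW applies to $\bar U$. By (Qu), $G_0(\bar U)$ is generated by the class of $V=k\otimes_B\bar U$.

Every finitely generated right $\bar U$-module lies in $\mathcal C$. Every $M\in\mathcal C$ has the finite filtration by submodules $MI^j$, whose quotients are $\bar U$-modules. Hence $[V]$ generates $K_0(\mathcal C)$.

*Step 2: two additive functions.* For $M\in\mathcal C$ set
$$\rho(M)=\operatorname{length}_{Z_\eta}M_\eta,\qquad \chi(M)=\sum_i(-1)^i\dim_k\operatorname{Tor}^U_i(M,S).$$
The length is finite because $M$ is a finite $Z$-module killed by a power of $\eta$. Each Tor group is a finite $Z$-module killed by a power of $\eta$. It is also killed by every $t_i$, since $z_i$ kills $S$. So it is finite-dimensional. The sum is finite because $\operatorname{pd}_US<\infty$.

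Both functions are additive on short exact sequences. By PBW for $\bar U$, the module $V$ is free over $Z/\eta$ of rank $\prod_ip^{e_i}$, so $\rho(V)\neq0$. Step 1 now gives
$$\chi=c\rho\quad\text{on }\mathcal C,\qquad c=\chi(V)/\rho(V).$$

*Step 3: the Koszul complex.* The $f_i$ are central, so their Koszul complex on $U$ is a bounded complex of free right $U$-modules. Its homology lies in $\mathcal C$. The spectral sequence
$$\operatorname{Tor}_i^U(H_j(f;U),S)\Rightarrow H_{i+j}(f;S)$$
gives
$$\sum_j(-1)^j\dim_kH_j(f;S)=\sum_j(-1)^j\chi(H_j(f;U))=c\sum_j(-1)^j\operatorname{length}_{Z_\eta}H_j(f;U_\eta).$$
The left side is nonzero by (Se). So the last sum is nonzero, and (Se) gives $\dim_{Z_\eta}U_\eta=n=\dim Z_\eta$.

The support of the $Z$-module $U$ therefore contains a minimal prime $\mathfrak P\subseteq\eta$ of $Z$ with $\dim(Z/\mathfrak P)_\eta=n$. We have $\mathfrak P=(\mathfrak p\cap S_0)Z$ for a minimal prime $\mathfrak p\subseteq\mathfrak m$ of $S$ with $\dim S/\mathfrak p=n$. Consequently
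$$\dim U[1/g]\ge n+d\qquad\text{for all }g\in S_0\setminus\mathfrak p.$$
Taking $g=1$ proves the inequality. Comparison with (6) gives $d\le\mu(\mathfrak p)$, hence $d=\mu(\mathfrak p)$. ∎

The next lemma uses standard arguments from the theory of homologically homogeneous rings, due to Brown and Hajarnavis.

**Lemma 6.2.** *Assume $(W_N)$. Then $\dim U=N$. For every nonnilpotent $g\in S_0$, the ring $U[1/g]$ has dimension $N$ and has no nonzero nilpotent ideal.*

*Proof.* We have $\operatorname{gl.dim}U\le N$. For a finite-dimensional left module $M$, identity (2) and perfectness of $U$ give
$$\operatorname{RHom}_U(M,U)\simeq\Theta\otimes^{\mathbf L}_{U^e}(U\otimes_kM^*)[-N]\simeq M^*\otimes^{\mathbf L}_U\Theta\,[-N].$$
Since $\Theta$ is projective on each side, $\operatorname{Ext}^i_U(M,U)=0$ for $i\ne N$.

Let $T$ be a Noether normalisation of the centre of $U$, and let $\mathfrak n\subset T$ be maximal. An injective $U$-module is a summand of a direct sum of modules $\operatorname{Hom}_T(U,J)$, with $J$ indecomposable injective over $T$. Each of these modules either is $\mathfrak n$-torsion or has an element of $\mathfrak n$ acting invertibly. So injective $U$-modules are acyclic for local cohomology at $\mathfrak n$, and
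$$H^i_{\mathfrak n}(U)=\varinjlim_j\operatorname{Ext}^i_U(U/\mathfrak n^jU,U)=0\qquad(i\ne N).$$
By Grothendieck's nonvanishing theorems, the faithful finite $T_{\mathfrak n}$-module $U_{\mathfrak n}$ has depth and dimension $N$. Thus $\dim U=\dim T=N$, and $U$ is projective over the polynomial ring $T$.

We next show that $Q=U\otimes_T\operatorname{Frac}T$ is semisimple. Every nonzero finite $Q$-module is the localisation of a finite $U$-module $M$. Choose $\mathfrak n$ so that $M_{\mathfrak n}$ is free over $T_{\mathfrak n}$, and let $e=\operatorname{pd}_{U_{\mathfrak n}}M_{\mathfrak n}$. Then $\operatorname{Ext}^e_{U_{\mathfrak n}}(M_{\mathfrak n},U_{\mathfrak n})\ne0$. Divide $M_{\mathfrak n}$ successively by $N$ regular parameters of $T_{\mathfrak n}$. The long exact sequences and Nakayama's lemma give
$$\operatorname{Ext}^{e+N}_{U_{\mathfrak n}}(M_{\mathfrak n}/\mathfrak nM_{\mathfrak n},U_{\mathfrak n})\ne0.$$
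Hence $e=0$. So all finite $Q$-modules are projective, and $Q$ is semisimple.

Finally, $U[1/g]$ is nonzero and torsion-free over $T$. Its centre is an affine algebra containing $T$, so $N\le\dim U[1/g]\le\dim U=N$. It embeds in its central localisation $Q[1/g]$, which is semisimple. It therefore has no nonzero nilpotent ideal. ∎

**Proposition 6.3.** *If $(W_N)$ holds, then $L$ is projective.*

*Proof.* Let $\mathfrak p\subseteq\mathfrak m$ with $\mathfrak p$ minimal and $\mathfrak m$ maximal. Proposition 6.1, Lemma 6.2 and (6) give
$$\dim S/\mathfrak p+\mu(\mathfrak m)\le\dim S_{\mathfrak m}+\mu(\mathfrak m)\le N\le\dim S/\mathfrak p+\mu(\mathfrak p).$$
So $\mu$ is constant on each irreducible component, and hence locally constant.

Given $\mathfrak m$, choose $g\in S_0\setminus\mathfrak m$ such that $\mu$ is constant on $\operatorname{Spec}S[1/g]$ and $L[1/g]$ has $\mu(\mathfrak m)$ generators. These form a basis over every residue field. So the ideal $\mathfrak a$ of coefficients of their relations lies in every prime, and is nilpotent. It is stable by Lemma 4.1. Thus $\mathfrak aU[1/g]$ is a nilpotent two-sided ideal. Lemma 6.2 gives $\mathfrak a=0$, so $L[1/g]$ is free. ∎

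## 7. Proofs of Theorems A and B

**Lemma 7.1.** *Let $(S,L)$ be of finite type over a field $k$ of characteristic zero. It is the base change of a Lie–Rinehart algebra $(S',L')\subseteq(S,L)$ of finite type over a finitely generated subring $A\subset k$, with $S'$, $L'$ and $U'=U(S',L')$ flat over $A$. Any finitely many elements of $S$ and $L$ may be included in $S'$ and $L'$.*

*If $\operatorname{pd}_US<\infty$, or if $(W_N)$ holds, we may arrange the same property for all geometric fibres of $(S',L')$.*

*Proof.* Choose finite presentations of $S$ and $L$, with generators $x_i$ and $\alpha_j$ that include the given elements. Let $A$ contain the coefficients of the relations and of expressions for $\alpha_j(x_i)$ and $[\alpha_i,\alpha_j]$. Then $S'=A[x_i]$ and $L'=\sum_jS'\alpha_j$ form a Lie–Rinehart algebra with base change $(S,L)$.

We repeatedly *shrink* $A$, that is, invert a nonzero element. By generic freeness we may assume that $S'$, $L'$ and $\operatorname{gr}U'$ are flat. Then so is $U'$.

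Let $M$ be a finite module over a Noetherian $A$-algebra. If $M\otimes_Ak=0$, then $M$ vanishes after shrinking. If $M\otimes_Ak$ is projective, then $M$ becomes projective after shrinking, because the extension class of a surjection onto $M$ from a finite free module is $A$-torsion.

Apply these remarks to a syzygy of $S'$ over $U'$, or of $U'$ over $U'^e$. In the second case, apply them also to the finitely many remaining groups $\operatorname{Ext}^i_{U'^e}(U',U'^e)$ with $i\ne N$.

For $(W_N)$ it remains to treat the finitely generated bimodule $\Theta'=\operatorname{Ext}^N_{U'^e}(U',U'^e)$. Choose a finitely generated left submodule $M\subseteq\Theta'$ that contains bimodule generators and satisfies $M\otimes_Ak=\Theta$. Then $\Theta'/M$ is $A$-torsion. After shrinking, $M$ contains the right multiples of its generators by a finite set of algebra generators of $U'$. So $M=\Theta'$. After shrinking again, $\Theta'$ is projective on the left. The right side is symmetric.

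Thus the required property holds over $A$. By flatness it passes to all fibres, as in Section 2. ∎

**Proof of Theorem A.** If $\mathbb Q\subseteq R$, Lemma 4.2 shows that (b) means regularity of the geometric fibres. Since $S$ is flat, this is smoothness. In view of Proposition 5.1, it remains to prove that $(W_N)$ implies (a).

First let $R=k$ be an algebraically closed field. In characteristic $p$, use Proposition 6.3. In characteristic zero, take a model as in Lemma 7.1. Every maximal ideal of $S'$ has finite residue field, so it lies in a fibre of positive characteristic. On that fibre $L'$ is projective, by Proposition 6.3 and descent from the algebraic closure. Since $L'$ is $A$-flat, the local fibrewise flatness criterion shows that $L'$ is free at every maximal ideal of $S'$. So $L'$ is projective, and hence so is $L$.

Now let $R$ be any Noetherian ring. Every geometric fibre satisfies $(W_N)$, so $L_k$ and $U_k$ are projective over $S_k$. By Lemma 2.1, $U$ is flat as a left $S$-module.

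Let $\mathfrak q\subset S$ be prime, let $\alpha_1,\dots,\alpha_d$ minimally generate $L_{\mathfrak q}$, and let $k$ be an algebraic closure of $\kappa(\mathfrak q)$. By PBW, $L_k\to U_k$ is a split injection of left $S_k$-modules. Since $S\to k$ factors through $S_k$, the $\alpha_i$ are linearly independent in $\kappa(\mathfrak q)\otimes_SU$. In a flat module over a local ring, elements that are independent modulo the maximal ideal are independent over the ring [Ma, Theorem 7.10]. So the $\alpha_i$ are independent in $S_{\mathfrak q}\otimes_SU$, and hence in $L_{\mathfrak q}$. Thus $L$ is projective. ∎

**Proof of Theorem B.** If $L$ is projective, use Rinehart's resolution. For the converse we prove the following claim, in which $S$ need not be a domain.

> If $\operatorname{pd}_US<\infty$, $g\in S$ is a nonzerodivisor, and $L[1/g]$ has $r$ generators, then $\mu\le r$ everywhere.

Field extension preserves the hypotheses, and the conclusion descends. So assume the field is algebraically closed. In characteristic $p$ the claim follows from Proposition 6.1, since $g$ lies in no minimal prime.

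In characteristic zero, choose a model containing $g$ and $r$ elements of $L$ that generate $L[1/g]$. Shrink $A$ so that these elements generate $L'[1/g]$ and $S'/gS'$ is $A$-flat. Then $g$ remains a nonzerodivisor in all fibres. The characteristic $p$ case gives $\mu\le r$ at every maximal ideal of $S'$. The bound therefore holds at every prime of $S'$, and so of $S$.

Now let $S$ be a domain and $r$ the generic rank of $L$. The claim gives a surjection $S_{\mathfrak m}^r\to L_{\mathfrak m}$ for each $\mathfrak m$. Its kernel is torsion-free of rank zero, hence zero. ∎

## 8. Consequences and examples

**Corollary 8.1.** *Let $(S,L)$ be of finite type over a field, with $S$ a domain. Then $U$ is homologically smooth if and only if it has Van den Bergh duality. In characteristic zero, these properties are also equivalent to each of the following:*

* *$U$ has finite global dimension;*
* *$S$ is smooth and $L$ is projective.*

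*Proof.* Homological smoothness implies finite global dimension, which forces $L$ to be projective by Theorem B. Condition (c) is then automatic for some $N$, so Theorem A gives the first assertion. If $U$ has finite global dimension, then each $S/\mathfrak m^\sharp$ has finite projective dimension over $S$, since $U$ is $S$-projective. In characteristic zero $S$ is then smooth by Lemma 4.2. Theorem A gives the remaining implication. ∎

Here are two special cases in characteristic zero.

* The Poisson enveloping algebra $U(S,\Omega_{S/k})$ of an affine Poisson algebra has Van den Bergh duality if and only if $S$ is smooth and equidimensional.
* Let $S=k[x_1,\dots,x_n]$ and let $L$ be the module of vector fields logarithmic along a reduced hypersurface. Then $U(S,L)$ has finite global dimension if and only if the hypersurface is a free divisor, that is, $L$ is locally free.

**Example 8.2 (singular varieties).** Let $k$ be algebraically closed of characteristic $p$, and let $h\in k[y_1,\dots,y_n]$ be arbitrary. Put
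$$S=k[x,y_1,\dots,y_n]/(x^p-h),\qquad L=S\,\partial_x.$$
For $\mathfrak m=(x-a,y_1-b_1,\dots,y_n-b_n)$, the ideal $(y_1-b_1,\dots,y_n-b_n)$ is stable. The quotient $k[x]/(x-a)^p$ has no nonzero proper stable ideal, so this ideal is $\mathfrak m^\sharp$. Its generators form a regular sequence, since $S$ is free over $k[y_1,\dots,y_n]$. Thus $U$ has duality in dimension $n+1$. This includes the singular surface $x^p=y_1y_2$ and the non-reduced case $h=0$.

**Example 8.3 (bad reduction).** Let $R=\mathbb Z$, $S=\mathbb Z[x,y]/(x^p-py)$ and $L=S\delta$, where $\delta=\partial_x+x^{p-1}\partial_y$. The ring $S$ is flat, and its fibres away from $p$ are affine lines. In characteristic $p$ the fibre is $k[x,y]/(x^p)$, and there $\delta^p=-\partial_y$. Stable ideals are therefore preserved by both $\partial_x$ and $\partial_y$, which gives $(x,y-b)^\sharp=((y-b)^p)$. This ideal is generated by a nonzerodivisor. So $U$ has duality in dimension $2$ over $\mathbb Z$, although $S$ has a non-reduced fibre.

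**Example 8.4 (sharpness).** Over any field $k$, let $S=k[x]/(x^2)$ and $L=kh$, where $h=x\partial_x$. Then $xL=0$, so $L$ is not projective. We have $U=D\oplus X$ with $D=k[h]$ and $X=kx$, where $hx=x$ and $xh=x^2=0$.

Since $h$ acts by different scalars on the two sides of $X$, we have $X\otimes_D^{\mathbf L}X=0$. Hence $U\otimes^{\mathbf L}_DU=D\oplus X\oplus X$. Its multiplication map onto $U$ has kernel
$$k(x\otimes1-1\otimes x)\cong X\simeq U\otimes^{\mathbf L}_DX\otimes^{\mathbf L}_DU.$$
The source and the kernel are induced from perfect $D^e$-modules, so $U$ is homologically smooth. Thus homological smoothness alone does not imply (a), and the hypothesis that $S$ is a domain cannot be omitted from Theorem B or Corollary 8.1.
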